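\documentclass[10pt]{article}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thmsingle}}
\newtheorem*{introB}{Theorem~\ref{thmbounded}}
\newtheorem*{introC}{Theorem~\ref{thmvolume}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pnum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\Map}{\mathsf{Map}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Z}{\mathbb{Z}}
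\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title{The Order of a Mapping Class in Quantum\\ Representations of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Fix a root of unity $q$ of odd prime order. We prove that every mapping class of a closed surface of genus at least two acts with its true order on the space of conformal blocks of the small quantum group $u_q(\fsl_N)$, as soon as $N$ is large and prime to the order of $q$. This is a non-semisimple analogue of the Andersen--Masbaum--Ueno conjecture, with the rank in place of the level. We then prove two uniform versions. Any product of finitely many cyclic subgroups of a mapping class group is mapped injectively, and with all orders preserved, by the representation of a single modular category. For every $C$, there is one modular category that detects, in all genera at once, every non-trivial mapping class whose mapping torus has volume at most $C$. Those among these classes that lie in the Torelli group act with infinite order.
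\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular category $\cA$, semisimple or not, assigns to each closed oriented surface $\Sigma$ a finite-dimensional vector space $\fF_{\cA}(\Sigma)$, the \emph{space of conformal blocks}, with a projective action of the mapping class group $\Map(\Sigma)$ \cite{lyu}. The basic question about these \emph{quantum representations} is how much of $\Map(\Sigma)$ they retain. A first test is whether a mapping class and its image have the same order.

In the semisimple case, the test already fails for Dehn twists, which act with finite order by Vafa's Theorem \cite{vafa,etingof}. The $\mathsf{SU}(2)$-representations are nevertheless asymptotically faithful modulo the center as the level grows \cite{andersen,fww}. Andersen, Masbaum and Ueno \cite{amu} conjecture something much stronger, namely that a mapping class with a pseudo-Anosov piece has infinite order at all large levels. For closed surfaces, the first pseudo-Anosov examples were found only recently by Detcherry \cite{detcherry}, who proves the conjecture at prime levels for the commutator subgroup of the Johnson kernel.

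Without semisimplicity, Dehn twists can have infinite order \cite{bcgp,dggpr}, and M\"uller and Woike \cite{mw} determine their order for every modular category. Their motivation is the expectation that the finite order of Dehn twists is the principal reason why quantum representations have a kernel. If this is right, suitable non-semisimple categories should preserve the order of many more mapping classes than just Dehn twists.

In this article, we prove such a statement for all mapping classes. We fix an odd prime $p$ and a primitive $p$-th root of unity $q$. Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\ge 2$, and $N\ge 2$ is an integer not divisible by $p$. The modules over the small quantum group $u_q(\fsl_N)$ form a modular category. We denote its representation by
\[ \rho_N:\Map(\Sigma)\longrightarrow \PGL(\fF_N(\Sigma)) . \]

\begin{introA}
Let $\varphi\in\Map(\Sigma)$. For all but finitely many $N$, the order of $\rho_N(\varphi)$ is equal to the order of $\varphi$. In particular, every pseudo-Anosov class acts with infinite order for all large $N$.
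\end{introA}

Here the threshold for $N$ depends on $\varphi$, so the theorem treats finitely many mapping classes at a time. To move towards faithfulness, one needs a single category that works on large infinite sets. Let $\cA_n$ be the Deligne product of the above categories over all $N\le n$ prime to $p$. This is the modular category of the small quantum group of the semisimple Lie algebra $\bigoplus_N\fsl_N$.

\begin{introB}
Let $\varphi_1,\dots,\varphi_L\in\Map(\Sigma)$. For all large $n$, the representation of $\Map(\Sigma)$ given by $\cA_n$ is injective on the set $\{\varphi_1^{k_1}\cdots\varphi_L^{k_L}\mid k_1,\dots,k_L\in\Z\}$ and preserves the order of each of its elements.
\end{introB}

Our last main result is also uniform in the surface. Denote by $\vol(\varphi)$ the total volume of the hyperbolic pieces of the mapping torus of $\varphi$, and by $e(\varphi)$ the order of $\varphi$ on $H_1(\Sigma;\Fp)$.

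\begin{introC}
For every $C\ge 0$, there is an $n_0$, depending only on $C$ and $q$, such that the following holds for all $n\ge n_0$, all closed surfaces $\Sigma$ of genus $g\ge 2$ and all $\varphi\in\Map(\Sigma)$.
\begin{pnum}
\item If $\varphi\neq 1$ and $\vol(\varphi)\le C$, then $\varphi$ is non-trivial in $\PGL(\fF_{\cA_n}(\Sigma))$.
\item If $e(\varphi)\vol(\varphi)\le C$, then the order of $\varphi$ in $\PGL(\fF_{\cA_n}(\Sigma))$ is equal to its order in $\Map(\Sigma)$.
\end{pnum}
\end{introC}

Dehn twists have volume zero, so no semisimple category satisfies (i) even for $C=0$. We do not prove that any of these representations is faithful; this would settle the linearity problem for mapping class groups. What Theorem~\ref{thmvolume} shows is that their kernels can be pushed beyond every volume bound.

The proofs rest on keeping $p$ fixed. In Section~\ref{seclevel}, we construct a lattice on which the level $p$ subgroup of $\Map(\Sigma)$ acts trivially modulo $\sqrt{q-1}$. The modulus does not depend on $N$, and this has two consequences. First, if $\rho_N(\varphi)$ has finite order, then $\rho_N$ kills the fixed element $\varphi^{p\,e(\varphi)}$. We exclude this for large $N$ in Section~\ref{secsingle}. Second, the powers of a mapping class depend $p$-adically analytically on the exponent, with a radius of convergence common to all $N$. In Section~\ref{secbounded}, this allows us to use that Tate algebras are Noetherian. Section~\ref{secvolume} adds the hyperbolic geometry, and the last section contains some applications.

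Several ideas are borrowed. Congruences on lattices in the semisimple $\mathsf{SO}(3)$-theory are due to Gilmer and Masbaum \cite{gm}. Detcherry \cite{detcherry} combines them with asymptotic faithfulness and a Minkowski-type lemma, and this is the closest predecessor of Theorem~\ref{thmsingle}. In that argument the prime grows, which leaves open the possibility of order $p$. The detection of mapping classes by loop operators acting on the vector of a handlebody follows Freedman, Walker and Wang \cite{fww}. The $p$-adic interpolation of powers is Skolem's method.

\section{Small quantum groups and their conformal blocks}\label{secreminder}

This section collects the known facts that we need. Let $H=u_q(\fsl_N)$. It is generated by $E_i,F_i,K_i$ for $1\le i<N$, with $K_i^p=1$ and
\[ \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i . \]
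We write $\varepsilon$ for its counit and $S$ for its antipode. Since $p$ is odd and prime to $N$, the Hopf algebra $H$ is factorizable and ribbon, and all of its structure is defined over $\Q(q)$ \cite[Appendix]{lyu}. We denote the $R$-matrix by $R$ and put $R^+=R$ and $R^-=R_{21}^{-1}$. The pivotal element is denoted by $G$, so that $S^2$ is conjugation by $G$.

Let $V$ be the $N$-dimensional vector representation, and let $t=(t_{ab})\in\Mat_N(H^*)$ be the matrix of its coefficients. We use the following properties of $V$.
\begin{itemize}
\item $E_i$ and $F_i$ act by the elementary matrices $e_{i,i+1}$ and $e_{i+1,i}$. The $K_i$ and $G$ act by diagonal matrices whose entries are powers of $q$, and the ribbon element acts by a power of $q$.
\item On $V\otimes V$, the $R$-matrix acts by a power of $q$ times
\[ q\sum_a e_{aa}\otimes e_{aa}+\sum_{a\ne b}e_{aa}\otimes e_{bb}+(q-q^{-1})\sum_{a<b}e_{ab}\otimes e_{ba} . \]
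All that matters is that this matrix has entries in $\Z[q]$ and is the identity modulo $q-1$.
\item The $t_{ab}$ generate the algebra $H^*$, because $H^*$ is a quotient of the quantized coordinate ring of $\mathsf{SL}_N$ \cite[Chapter~III.7]{bg}.
\end{itemize}
Put $L^\pm=(t\otimes\id)(R^\pm)\in\Mat_N(H)$. By factorizability and the last property, the entries of $L^+$ and $L^-$ generate $H$.

We will work with Faitg's description \cite{faitg} of Lyubashenko's representation, which builds on the work of Alekseev and Schomerus \cite{as}. An element $h\in H$ gives two \emph{translation operators} on $H^*$, namely $\lambda\mapsto\lambda(-\,h)$ and $\lambda\mapsto\lambda(S^{-1}(h)\,-)$. Set $M=(H^*)^{\otimes g}$. For $1\le i\le g$, we obtain invertible $N\times N$ matrices
\[ T_i,\quad L_i^\pm,\quad \widetilde L_i^\pm \]
whose entries are operators acting on the $i$-th tensor factor of $M$. The entries of $T_i$ are the left multiplications by the $t_{ab}$. Those of $L_i^\pm$ and $\widetilde L_i^\pm$ are the translations of the first and of the second kind by the entries of $L^\pm$.

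Let $\Sigma^\circ$ be $\Sigma$ with an open disk removed, and let $F=\pi_1(\Sigma^\circ)$, with base point on the boundary. This is the free group on standard generators $a_1,b_1,\dots,a_g,b_g$. The \emph{holonomy} is the group morphism $X:F\to\GL_N(\End(M))$ given by
\begin{equation}\label{eqholonomy}
X(a_i)=\Lambda_i\,L_i^+(L_i^-)^{-1}\Lambda_i^{-1},\qquad X(b_i)=\Lambda_i\,L_i^+\,T_i\,(L_i^-)^{-1}\Lambda_i^{-1},
\end{equation}
where $\Lambda_i$ is a product of the matrices $L_j^-$ and $\widetilde L_j^-$ with $j<i$. Its precise form will not be needed.

\begin{theorem}[{\cite[Sections~3--6]{faitg}}]\label{thmfaitg}\
\begin{pnum}
\item The entries of the matrices $X(a_i)$ and $X(b_i)$ generate the algebra $\End(M)$.
\item The group $\Map(\Sigma^\circ)$ acts on $\End(M)$ by algebra automorphisms $\alpha_\varphi$. Applied entry by entry, they satisfy
\[ \alpha_\varphi(X(x))=q^{k}X(\varphi(x))\qquad\text{for }x\in F, \]
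with an integer $k$ depending on $\varphi$ and $x$.
\item Each $\alpha_\varphi$ is the conjugation by an operator that preserves the subspace $\fF_N(\Sigma)\subset M$ of invariant vectors. The resulting projective action on $\fF_N(\Sigma)$ descends to $\Map(\Sigma)$ and is equivalent to Lyubashenko's representation $\rho_N$.
\item The subspace $\fF_N(\Sigma)$ contains the unit $\mathbf 1=\varepsilon^{\otimes g}$ of $M$. It is preserved by the quantum traces $W(x)=\tr(G\,X(x))\in\End(M)$ for $x\in F$.
\end{pnum}
\end{theorem}

In \cite{faitg}, holonomy matrices are attached to all $H$-modules. Those of $V$ suffice in (i) by the fusion relation, because the $t_{ab}$ generate $H^*$. The formula in (ii) is given there for Humphries generators, with powers of the ribbon element as prefactors. On $V$ these are the scalars $q^k$, so the formula extends to all $\varphi$ and $x$. In (iv), the matrices $X(x)$ transform by conjugation under the gauge coaction. Their quantum traces are therefore invariant elements, and invariant elements preserve the invariant vectors.

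We also need to compare surfaces of different genus.

\begin{lemma}\label{lemmastab}
Let $\cA$ be a modular category, let $\Sigma^+$ be obtained from $\Sigma^\circ$ by gluing in a one-holed torus, and let $\varphi\in\Map(\Sigma^\circ)$. If $\varphi$ acts by a scalar on $\fF_\cA(\Sigma^+)$, then it acts by a scalar on $\fF_\cA(\Sigma)$.
\end{lemma}

\begin{proof}
Let $I$ be the unit and $\mathbb L$ the canonical coend of $\cA$. In the construction of \cite{lyu}, the class $\varphi$ acts on $\fF_\cA(\Sigma)=\cA(I,\mathbb L^{\otimes g})$ through an automorphism $A$ of $\mathbb L^{\otimes g}$, and on $\fF_\cA(\Sigma^+)=\cA(I,\mathbb L^{\otimes(g+1)})$ through $A\otimes\id_{\mathbb L}$, in both cases up to a scalar. Tensoring with the unit $I\to\mathbb L$ is an injective map that intertwines these two operators.
\end{proof}

Kernels and orders are not affected by field extensions. From now on, we therefore work over the $p$-adic field
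\[ \Bbbk=\Q_p(\pi),\qquad \pi^2=q-1 . \]
It is totally ramified of degree $2(p-1)$ over $\Q_p$. Its ring of integers $\cO$ has the uniformizer $\pi$ and the residue field $\Fp$. A \emph{lattice} in a finite-dimensional $\Bbbk$-vector space is a finitely generated $\cO$-submodule that spans it. If an $\cO$-algebra $\cB$ is finitely generated as an $\cO$-module, then $1+\pi\Mat_N(\cB)$ is a group, by the geometric series.

\section{The action of the level $p$ subgroup}\label{seclevel}

Denote by $\Map(\Sigma)[p]$ the subgroup of mapping classes acting trivially on $H_1(\Sigma;\Fp)$. Let $\sigma_N$ be the linear representation of $\Map(\Sigma)$ on $\End(\fF_N(\Sigma))$ given by conjugation with $\rho_N$. It has the same kernel as $\rho_N$. In this section, we prove:

\begin{theorem}\label{thmlevel}\
\begin{pnum}
\item There is a $\sigma_N$-stable lattice $\cE\subset\End(\fF_N(\Sigma))$ such that $\Map(\Sigma)[p]$ acts trivially on $\cE/\pi\cE$.
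\item For $\varphi\in\Map(\Sigma)$, the order of $\rho_N(\varphi)$ is infinite or divides $p\,e(\varphi)$.
\end{pnum}
\end{theorem}

We call an $\cO$-subalgebra $U\subset H$ a \emph{form} if it spans $H$, if $S(U)=U$ and $\varepsilon(U)\subset\cO$, and if $\Delta(U)$ lies in the $\cO$-span $U\otimes U$ of the tensors $h\otimes h'$ with $h,h'\in U$. For a form $U$, we put
\[ U^\vee=\{\lambda\in H^*\mid \lambda(U)\subset\cO\} . \]
This is an $\cO$-subalgebra of $H^*$, stable under the antipode and under both kinds of translation by elements of $U$. It is finitely generated as an $\cO$-module because $U$ contains a basis of $H$.

Let $U_1\subset H$ be the $\cO$-subalgebra generated by the elements
\begin{equation}\label{eqgen}
\pi^{-1}\bigl(S^j(\ell)-\varepsilon(\ell)\bigr),\qquad j\in\Z,\quad \ell\text{ an entry of }L^+\text{ or }L^- .
\end{equation}

\begin{lemma}\label{lemmaform}
The algebra $U_1$ is a form, and $M_1=(U_1^\vee)^{\otimes g}$ is a lattice in $M$. Moreover,
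\[ X(x)\in 1+\pi\Mat_N(\End_\cO(M_1))\qquad\text{for all }x\in F . \]
\end{lemma}

\begin{proof}
The entries of $L^\pm$ generate $H$, so $U_1$ spans $H$. The generators \eqref{eqgen} are permuted by $S$ and killed by $\varepsilon$. Apply $S^j$ to the entries of $L^\pm$ and write the resulting matrix as $1+\pi(y_{ab})$. Its coproduct is the matrix coproduct or the opposite one. Up to a flip of the tensor factors, we therefore have
\[ \Delta y_{ab}=y_{ab}\otimes1+1\otimes y_{ab}+\pi\sum_c y_{ac}\otimes y_{cb} . \]
This proves that $U_1$ is a form.

We have $(\id\otimes S^{-1})(R^\pm)=(R^\pm)^{-1}$, and $S^2$ is conjugation by $G$. Both $R$ on $V\otimes V$ and $G$ on $V$ are the identity modulo $\pi^2$. Hence, every $(\id\otimes S^j)(R^\pm)$ acts on $V\otimes V$ as the identity modulo $\pi^2$. This means that the generators \eqref{eqgen} act on $V$ by matrices in $\pi\Mat_N(\cO)$. Consequently, any $h\in U_1$ acts on $V$ as the scalar $\varepsilon(h)$ modulo $\pi$. In other words,
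\[ t\in 1+\pi\Mat_N(U_1^\vee) . \]
Since the $t_{ab}$ generate $H^*$, the algebra $U_1^\vee$ spans $H^*$, and $M_1$ is a lattice.

The last formula shows that $T_i$ lies in the group $1+\pi\Mat_N(\End_\cO(M_1))$. The matrices $L_i^\pm$ and $\widetilde L_i^\pm$ lie in it as well, because $L^\pm\in1+\pi\Mat_N(U_1)$. The claim follows from \eqref{eqholonomy}.
\end{proof}

Recall that the \emph{Tate algebra} $\Bbbk\langle s_1,\dots,s_L\rangle$ consists of the power series whose coefficients tend to zero. Its elements can be evaluated on $\Z^L$. The next lemma is the standard interpolation underlying Skolem's method.

\begin{lemma}\label{lemmaskolem}
Let $A\in1+\pi\Mat_d(\cO)$. There is a matrix over $\Bbbk\langle s\rangle$ whose value at each $s\in\Z$ is $A^{ps}$. If $A$ has finite order, then $A^p=1$.
\end{lemma}

\begin{proof}
Normalize the valuation of $\pi$ to be $1$. Then $p$ has valuation $2(p-1)\ge4$, and the binomial theorem gives $A^p\equiv1$ modulo $\pi^3$. The valuation of $j!$ is at most $2j$. In the series
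\[ A^{ps}=\sum_{j\ge0}\binom sj (A^p-1)^j , \]
the $j$-th term is therefore a polynomial in $s$ whose coefficients have valuation at least $j$. Hence, the series converges in $\Mat_d(\Bbbk\langle s\rangle)$. If $A$ has finite order, the entries of $A^{ps}-1$ have infinitely many zeros in $\Z$. By Strassmann's Theorem they vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlevel}]
Write $X(x)=1+\pi Y(x)$, and let $\cB\subset\End(M)$ be the $\cO$-subalgebra generated by the entries of the $Y(a_i)$ and $Y(b_i)$. It is contained in $\End_\cO(M_1)$ by Lemma~\ref{lemmaform}, and it spans $\End(M)$ by Theorem~\ref{thmfaitg}~(i). It is thus a lattice. Since $1+\pi\Mat_N(\cB)$ is a group, all $Y(x)$ have entries in $\cB$. The identity
\[ Y(xy)=Y(x)+Y(y)+\pi Y(x)Y(y) \]
shows that $Y$ induces a morphism from $F$ to the additive group $\Mat_N(\cB/\pi\cB)$. This group is an $\Fp$-vector space, so the morphism factors through $H_1(\Sigma^\circ;\Fp)=H_1(\Sigma;\Fp)$.

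By Theorem~\ref{thmfaitg}~(ii), we have
\[ \alpha_\varphi(Y(x))=q^kY(\varphi(x))+\frac{q^k-1}{\pi}\ \equiv\ Y(\varphi(x))\pmod{\pi\Mat_N(\cB)} , \]
because $\pi^2$ divides $q^k-1$. Hence, every $\alpha_\varphi$ preserves $\cB$. If $\varphi$ acts trivially on $H_1(\Sigma;\Fp)$, then $\alpha_\varphi$ fixes the generators of the algebra $\cB/\pi\cB$, and is therefore the identity on it.

Let $\cB'\subset\cB$ consist of the operators preserving $\fF_N(\Sigma)$. It is stable under all $\alpha_\varphi$ and satisfies $\cB'\cap\pi\cB=\pi\cB'$. Every endomorphism of $\fF_N(\Sigma)$ extends to $M$, so the image $\cE$ of $\cB'$ in $\End(\fF_N(\Sigma))$ is a lattice. By Theorem~\ref{thmfaitg}~(iii), the map $\cB'\to\cE$ intertwines $\alpha_\varphi$ and $\sigma_N(\varphi)$. This proves (i). For (ii), we apply Lemma~\ref{lemmaskolem} to the matrix of $\sigma_N(\varphi^{e(\varphi)})$ in a basis of $\cE$.
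\end{proof}

\section{The order of a single mapping class}\label{secsingle}

\begin{theorem}\label{thmsingle}
Let $\varphi\in\Map(\Sigma)$. For all but finitely many $N$, the order of $\rho_N(\varphi)$ is equal to the order of $\varphi$. In particular, every pseudo-Anosov class acts with infinite order for all large $N$.
\end{theorem}

In view of Theorem~\ref{thmlevel}, the task is to show that a fixed non-trivial mapping class eventually leaves the kernel. We will use a second lattice, on which the operators $W(x)$ reduce to ordinary traces of matrices.

Let $B$ be the free group on $b_1,\dots,b_g$, and let $f:F\to B$ be the morphism that kills the $a_i$. It is induced by the inclusion of $\Sigma$ into a handlebody with fundamental group $B$. For $2\le r\le N$, put
\[ D_r=\Fp[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2) . \]
Let $c_s=e_{s,s+1}$ for $1\le s<r$, and $c_r=e_{r,1}$. A word $w=(i_1,\dots,i_r)$ in the letters $1,\dots,g$ defines a representation
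\[ \tau_w:B\longrightarrow\GL_N(D_r),\qquad \tau_w(b_i)=\prod_{s:\,i_s=i}(1+z_sc_s), \]
where the product is taken in increasing order of $s$. We extend $\tau_w$ linearly to $\Fp[B]$.

\begin{lemma}\label{lemmatrace}
Suppose that $\varphi\in\Map(\Sigma^\circ)$ represents an element of $\ker\rho_N$. For every word $w$ of length $2\le r\le N$, we have
\[ \tr\tau_w(f(\varphi(x)))=\tr\tau_w(f(x))\qquad\text{for all }x\in F . \]
\end{lemma}

\begin{proof}
Let $U_0$ be the $\cO$-algebra generated by $U_1$ and the elements $E_i$, $F_i$ and $(K_i-1)/\pi$. It contains $K_i$ and $K_i^{-1}=K_i^{p-1}$, and the formulas for the coproduct and the antipode show that it is a form. It acts on $V$ by matrices over $\cO$, so $U_0^\vee$ contains the entries of $t$ and of $t^{-1}=S(t)$. Hence, the ring $M_0=(U_0^\vee)^{\otimes g}$ is a lattice in $M$, preserved by the entries of $T_i^{\pm1}$. The matrices $L_i^\pm$ and $\widetilde L_i^\pm$ lie in $1+\pi\Mat_N(\End_\cO(M_0))$ because $U_1\subset U_0$. On $M_0$, formula \eqref{eqholonomy} therefore gives $X(a_i)\equiv1$ and $X(b_i)\equiv T_i$ modulo $\pi$.

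Let $\tau:B\to\GL_N(M_0)$ send $b_i$ to the copy of $t$ in the $i$-th tensor factor. Since $G\equiv1$ modulo $\pi$, we obtain
\[ W(x)\mathbf1\equiv\tr\tau(f(x))\pmod{\pi M_0} . \]
By assumption, $\varphi$ acts on $\fF_N(\Sigma)$ by a scalar. The operators $W(x)$ and $\alpha_\varphi(W(x))=q^kW(\varphi(x))$ thus agree on $\fF_N(\Sigma)$, and in particular on $\mathbf 1$. It follows that
\[ \tr\tau(f(\varphi(x)))\equiv\tr\tau(f(x))\pmod{\pi M_0} . \]

It remains to find a ring morphism $M_0/\pi M_0\to D_r$ that carries $\tau$ to $\tau_w$. Put $h_s=E_s$ for $s<r$, and $h_r=[F_{r-1},[\dots,[F_2,F_1]\dots]]$, where the brackets are ordinary commutators. Then $h_s\in U_0$ acts on $V$ by $c_s$, and $\varepsilon(h_s)=0$. Since $K_i^{\pm1}\in1+\pi U_0$, the $E_i$ and $F_i$ are primitive modulo $\pi\,U_0\otimes U_0$, and hence so are the $h_s$. For $J\subset\{1,\dots,r\}$, let $h_J$ and $z_J$ be the increasing products over $s\in J$. Then $\Delta h_J\equiv\sum_{J'\subset J}h_{J'}\otimes h_{J\setminus J'}$, which shows that
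\[ \chi_i:U_0^\vee/\pi U_0^\vee\longrightarrow D_r,\qquad \chi_i(\lambda)=\sum_{J\subset\{s\,\mid\, i_s=i\}}\lambda(h_J)\,z_J \]
is a ring morphism. It sends $t$ to $\tau_w(b_i)$. As $D_r$ is commutative, the $\chi_i$ combine to the required morphism.
\end{proof}

To exploit these identities, we use the Magnus expansion
\[ \mu:\Fp[B]\longrightarrow\Fp\langle\!\langle\xi_1,\dots,\xi_g\rangle\!\rangle,\qquad b_i\longmapsto1+\xi_i , \]
which is injective on $B$. We identify monomials in the $\xi_i$ with words.

\begin{lemma}\label{lemmacyclic}
Let $w$ be a word of length $2\le r\le N$, and let $\eta\in\Fp[B]$ be such that $\mu(\eta)$ has no terms of degree less than $r$. Then $\tr\tau_w(\eta)=\kappa\,z_1\cdots z_r$, where $\kappa$ is the sum of the coefficients in $\mu(\eta)$ of the $r$ cyclic rotations of $w$.
\end{lemma}

\begin{proof}
The matrix $\tau_w(\eta)$ is obtained from $\mu(\eta)$ by substituting $\tau_w(b_i)-1$ for $\xi_i$. Products of more than $r$ of the variables $z_s$ vanish. Hence, only the degree $r$ part of $\mu(\eta)$ contributes, and we may replace $\tau_w(b_i)-1$ by its linear part $\sum_{s:\,i_s=i}z_sc_s$. A non-zero term uses each $c_s$ exactly once. The trace of such a product is $1$ if the factors are in cyclic order, and $0$ otherwise.
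\end{proof}

\begin{proposition}\label{propmagnus}
Suppose that $\varphi\in\Map(\Sigma^\circ)$ represents an element of $\ker\rho_N$, and let $x\in\ker f$. Then $\mu(f(\varphi(x)))-1$ has no terms of degree at most $(N-3)/2$.
\end{proposition}

\begin{proof}
Put $u=f(\varphi(x))$. For $y\in F$, two applications of Lemma~\ref{lemmatrace} give
\[ \tr\tau_w\bigl(u\,f(\varphi(y))\bigr)=\tr\tau_w(f(xy))=\tr\tau_w(f(y))=\tr\tau_w(f(\varphi(y))) . \]
Since $f\circ\varphi$ is surjective, we conclude that
\begin{equation}\label{eqvanish}
\tr\tau_w((u-1)\eta)=0\qquad\text{for all }\eta\in\Fp[B]
\end{equation}
and all words $w$ of length between $2$ and $N$.

Suppose that the lowest degree $j$ occurring in $\mu(u)-1$ satisfies $2j+3\le N$. Let $(i_1,\dots,i_j)$ be a word with coefficient $\kappa\neq0$ in $\mu(u)-1$. Choose
\[ \eta=(b_1-1)(b_2-1)^{j+1}(b_1-1),\qquad w=(i_1,\dots,i_j,1,\underbrace{2,\dots,2}_{j+1},1) . \]
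The lowest terms of $\mu((u-1)\eta)$ have degree $2j+3$, and all of them end in $\xi_1\xi_2^{j+1}\xi_1$. Read cyclically, $w$ contains $j+1$ consecutive letters $2$ in only one place. Hence, no non-trivial rotation of $w$ has this ending. Lemma~\ref{lemmacyclic} now gives $\tr\tau_w((u-1)\eta)=\kappa\,z_1\cdots z_{2j+3}\ne0$, contradicting \eqref{eqvanish}.
\end{proof}

\begin{corollary}\label{corlevel}
For $N\ge5$ and every genus $g\ge2$, we have $\ker\rho_N\subset\Map(\Sigma)[p]$.
\end{corollary}

\begin{proof}
By the degree one part of Proposition~\ref{propmagnus}, the group $\ker\rho_N$ preserves the Lagrangian subspace of $H_1(\Sigma;\Fp)$ spanned by the $a_i$. This group is normal, and $\Map(\Sigma)$ surjects onto $\Sp_{2g}(\Fp)$, so it preserves all Lagrangian subspaces. Every line is an intersection of such subspaces. Therefore, each $\varphi\in\ker\rho_N$ acts by a scalar, which must be $\pm1$.

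Suppose that the scalar is $-1$, and lift $\varphi$ to $\Sigma^\circ$. For $\eta=(b_1-1)^2(b_2-1)\in\Fp[F]$, the lowest terms of $\mu(f(\eta))$ and $\mu(f(\varphi(\eta)))$ are $\xi_1^2\xi_2$ and $-\xi_1^2\xi_2$. For $w=(1,1,2)$, Lemmas~\ref{lemmatrace} and~\ref{lemmacyclic} give $1=-1$ in $\Fp$. This is impossible because $p$ is odd.
\end{proof}

\begin{corollary}\label{corintersection}
The intersection of the groups $\ker\rho_N$ over any infinite set of values of $N$ is trivial.
\end{corollary}

\begin{proof}
The intersection $\Gamma$ is a normal subgroup of $\Map(\Sigma)$. It lies in the torsion-free group $\Map(\Sigma)[p]$. By Proposition~\ref{propmagnus} and the injectivity of $\mu$ on $B$, its elements preserve $\ker f$. By Dehn's Lemma, they send meridians of the handlebody to meridians.

If $\Gamma\neq1$, then $\Gamma$ is an infinite normal subgroup and contains a pseudo-Anosov class $\psi$ \cite[Chapter~7]{ivanov}. The attracting lamination of $\psi$ is the limit of the meridians $\psi^j(a_1)$ in the space of projective measured laminations. The same applies to all conjugates of $\psi$. Their attracting laminations are dense, because $\Map(\Sigma)$ acts minimally on this space. Hence, the meridians are dense. This contradicts Masur's theorem that their closure is nowhere dense \cite{masur}.
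\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsingle}]
If $\varphi$ has finite order, we apply Corollary~\ref{corintersection} to its finitely many non-trivial powers. If $\varphi$ has infinite order, then $\varphi^{p\,e(\varphi)}\ne1$ lies in $\ker\rho_N$ for only finitely many $N$. For all other $N$, the order of $\rho_N(\varphi)$ is infinite by Theorem~\ref{thmlevel}~(ii).
\end{proof}

\section{The order on a product of cyclic subgroups}\label{secbounded}

We now pass to the categories $\cA_n$. The space of conformal blocks of a Deligne product is the tensor product of the spaces of its factors, which in our case are all non-zero. The kernel of $\Map(\Sigma)\to\PGL(\fF_{\cA_n}(\Sigma))$ is therefore
\[ \Gamma_n(\Sigma)=\bigcap_{N\le n}\ker\rho_N . \]
These groups decrease with $n$, and their intersection is trivial. By Theorem~\ref{thmlevel}~(ii),
\begin{equation}\label{eqtorsion}
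\varphi\text{ has finite order modulo }\Gamma_n(\Sigma)\quad\Longrightarrow\quad\varphi^{p\,e(\varphi)}\in\Gamma_n(\Sigma) .
\end{equation}

\begin{theorem}\label{thmbounded}
Let $\varphi_1,\dots,\varphi_L\in\Map(\Sigma)$. For all large $n$, the representation of $\Map(\Sigma)$ given by $\cA_n$ is injective on the set $\{\varphi_1^{k_1}\cdots\varphi_L^{k_L}\mid k_1,\dots,k_L\in\Z\}$ and preserves the order of each of its elements.
\end{theorem}

We call a subset of $\Map(\Sigma)$ \emph{boundedly generated} if it is contained in a product of finitely many cyclic subgroups. This class of subsets is closed under finite unions, finite products and inversion. Put $m=p\,|\Sp_{2g}(\Fp)|$. The theorem will follow from:

\begin{proposition}\label{propnoether}
If $Z\subset\Map(\Sigma)$ is boundedly generated, then $Z\cap\Gamma_n(\Sigma)\subset\{1\}$ for all large $n$.
\end{proposition}

\begin{proof}
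We may assume that $Z=\langle\varphi_1\rangle\cdots\langle\varphi_L\rangle$. The exponents fall into finitely many residue classes modulo $m$. It thus suffices to fix integers $r_1,\dots,r_L$ and to treat the family
\[ \varphi(s)=\varphi_1^{r_1+ms_1}\cdots\varphi_L^{r_L+ms_L},\qquad s\in\Z^L . \]
Each $\varphi_i^{m/p}$ lies in $\Map(\Sigma)[p]$. By Theorem~\ref{thmlevel}~(i) and Lemma~\ref{lemmaskolem}, there is for every $N$ a matrix $Q_N$ over $\Bbbk\langle s_1,\dots,s_L\rangle$ with
\[ Q_N(s)=\sigma_N(\varphi(s))-1\qquad\text{for all }s\in\Z^L . \]
This Tate algebra does not depend on $N$, and it is Noetherian \cite[Section~5.2.6]{bgr}. The ideal generated by the entries of all $Q_N$ is therefore generated by the entries of those with $N\le n_0$, for some $n_0$.

If $n\ge n_0$ and $\varphi(s)\in\Gamma_n(\Sigma)$, these generators vanish at $s$. Then all $Q_N$ vanish at $s$, so $\varphi(s)$ lies in $\ker\rho_N$ for all $N$. By Corollary~\ref{corintersection}, we have $\varphi(s)=1$.
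\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbounded}]
Let $Z=\langle\varphi_1\rangle\cdots\langle\varphi_L\rangle$. Apply Proposition~\ref{propnoether} to $Z^{-1}Z\cup Z^m$, where $Z^m$ is the set of products of $m$ elements of $Z$. The first set gives the injectivity on $Z$.

Let $\varphi\in Z$ have finite order $j$ modulo $\Gamma_n(\Sigma)$. By \eqref{eqtorsion}, we have $j\le m$. Hence, $\varphi^j\in Z^m\cap\Gamma_n(\Sigma)$, which gives $\varphi^j=1$. The order of $\varphi$ is thus $j$ as well.
\end{proof}

\section{The order of mapping classes of bounded volume}\label{secvolume}

Recall that $\vol(\varphi^j)=j\vol(\varphi)$ for $j\ge1$, and that the hyperbolic pieces of the mapping torus correspond to the pseudo-Anosov pieces of $\varphi$.

\begin{theorem}\label{thmvolume}
For every $C\ge 0$, there is an $n_0$, depending only on $C$ and $q$, such that the following holds for all $n\ge n_0$, all closed surfaces $\Sigma$ of genus $g\ge 2$ and all $\varphi\in\Map(\Sigma)$.
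\begin{pnum}
\item If $\varphi\neq 1$ and $\vol(\varphi)\le C$, then $\varphi$ is non-trivial in $\PGL(\fF_{\cA_n}(\Sigma))$.
\item If $e(\varphi)\vol(\varphi)\le C$, then the order of $\varphi$ in $\PGL(\fF_{\cA_n}(\Sigma))$ is equal to its order in $\Map(\Sigma)$.
\end{pnum}
\end{theorem}

The link between volume and bounded generation is the \emph{pants graph}, whose vertices are the pants decompositions of a surface and whose edges are the elementary moves. We denote its metric by $d$. We need three results from low-dimensional topology.
\begin{enumerate}[label=(\alph*)]
\item Every $\varphi\in\Map(\Sigma)[p]$ is \emph{pure} \cite[Chapter~1]{ivanov}. This means that it has a representative that fixes a possibly empty multicurve pointwise, preserves each piece of the complement, and is on each piece either pseudo-Anosov or isotopic to the identity.
\item The complete orientable hyperbolic three-manifolds of volume at most $C$ are Dehn fillings of finitely many manifolds, by the theorem of J{\o}rgensen and Thurston \cite[Chapter~5]{thurston}. In particular, their fundamental groups are generated by at most $r(C)$ elements, for some number $r(C)$.
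\item For a compact surface $\Omega$ and $C\ge0$, there is a $D$ such that every pseudo-Anosov class of $\Omega$ of volume at most $C$ moves some pants decomposition by a distance at most $D$. Indeed, Brock shows that the pants graph is equivariantly quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{brock1}, and that the Weil--Petersson translation length is at most a constant times the volume \cite{brock2}. For $\partial\Omega\ne\emptyset$, the latter bound also follows from the estimate for convex cores in \cite{brock1} and their comparison with the mapping torus in \cite{km}.
\end{enumerate}

\begin{lemma}\label{lemmapants}
Fix $\Sigma$ and an integer $D\ge0$. For all large $n$, every non-trivial $\psi\in\Gamma_n(\Sigma)$ satisfies $d(P,\psi P)>D$ for all pants decompositions $P$.
\end{lemma}

\begin{proof}
The group $\Map(\Sigma)$ has finitely many orbits of vertices and of edges in the pants graph. Let $P_1,\dots,P_k$ represent the orbits of vertices, and let $Z$ be the union of their stabilizers. Each stabilizer contains a group $\Z^{3g-3}$ of multitwists with finite index, so $Z$ is boundedly generated. There is a finite set $Z'\subset\Map(\Sigma)$ containing $1$ such that every neighbor of any $P_i$ lies in $ZZ'\{P_1,\dots,P_k\}$. By induction, every vertex at distance at most $D$ from $P_i$ lies in $(ZZ')^D\{P_1,\dots,P_k\}$.

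Suppose that $\psi\in\Gamma_n(\Sigma)$ satisfies $d(P,\psi P)\le D$. Since $\Gamma_n(\Sigma)$ is normal, we may assume that $P=P_i$. Then $\psi$ lies in the boundedly generated set $(ZZ')^DZ$. For large $n$, Proposition~\ref{propnoether} gives $\psi=1$.
\end{proof}

The next lemma removes the dependence on the genus. We write $\delta_\gamma$ for the Dehn twist about a curve $\gamma$.

\begin{lemma}\label{lemmareduce}
For every $C\ge 0$, there are integers $g_0$ and $D$ with the following property. Let $n\ge6$, and suppose that, for some $\Sigma$, the group $\Gamma_n(\Sigma)$ contains an element $\varphi\ne1$ with $\vol(\varphi)\le C$. Then there are a closed surface $\Sigma'$ of genus between $2$ and $g_0$, and a non-trivial $\psi\in\Gamma_n(\Sigma')$ that moves some pants decomposition of $\Sigma'$ by at most $2D$.
\end{lemma}

\begin{proof}
One of $5$ and $6$ is prime to $p$, so $\varphi\in\Map(\Sigma)[p]$ by Corollary~\ref{corlevel}. In particular, $\varphi$ is pure. We first find an essential subsurface $\Omega\subset\Sigma$ preserved by $\varphi$, a pants decomposition $P$ of $\Omega$ and a curve $\gamma\in P$ such that
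\begin{equation}\label{eqsubsurface}
\varphi(\gamma)\ne\gamma\qquad\text{and}\qquad d(P,\varphi P)\le D .
\end{equation}
Here $D$, the genus of $\Omega$ and its number of boundary components will be bounded in terms of $C$.

Suppose that $\varphi$ has a pseudo-Anosov piece, and let $\Omega$ be this piece. The interior of its mapping torus $\Omega_\varphi$ is hyperbolic of volume at most $C$. By (b), the dimension of $H_1(\Omega_\varphi;\Fp)$ is at most $r(C)$. Each boundary component of $\Omega$ gives its own boundary torus of $\Omega_\varphi$, and the number of boundary tori is at most the first Betti number. Hence, $\Omega$ has at most $r(C)$ boundary components. Moreover, $H_1(\Omega_\varphi;\Fp)$ contains the coinvariants of $\varphi$ on $H_1(\Omega;\Fp)$. Since $\varphi$ acts trivially on $H_1(\Sigma;\Fp)$, these coinvariants surject onto the image of $H_1(\Omega;\Fp)$ in $H_1(\Sigma;\Fp)$. The dimension of this image is at least twice the genus of $\Omega$. Thus, only finitely many topological types of $\Omega$ occur, and (c) provides $D\ge2$ and $P$. Any $\gamma\in P$ satisfies \eqref{eqsubsurface}, because $\varphi$ is pseudo-Anosov on $\Omega$.

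Otherwise, $\varphi$ is a non-trivial multitwist. Let $\beta$ be one of its curves with exponent $j\ne0$, and extend its curves to a pants decomposition of $\Sigma$. Cut $\Sigma$ along all curves of this decomposition except $\beta$, and let $\Omega$ be the piece containing $\beta$. It is a one-holed torus or a four-holed sphere. Let $\gamma\subset\Omega$ differ from $\beta$ by an elementary move. Then so does $\varphi(\gamma)=\delta_\beta^j(\gamma)\ne\gamma$, and \eqref{eqsubsurface} holds for $P=\{\gamma\}$.

In both cases, put $\gamma'=\varphi(\gamma)$ and $P'=\varphi P$. The class
\[ \psi=\delta_{\gamma'}\delta_\gamma^{-1}=\varphi\,(\delta_\gamma\varphi^{-1}\delta_\gamma^{-1}) \]
lies in $\Gamma_n(\Sigma)$ and is supported in $\Omega$. As long as some component of the complement of $\Omega$ has genus at least two, we replace a one-holed torus in this component by a disk. We end with a closed surface $\Sigma'$ in which $\Omega$ is still essential. Its genus is at least two, and at most the sum of the genus and the number of boundary components of $\Omega$. Applying Lemma~\ref{lemmastab} at each step, we find $\psi\in\Gamma_n(\Sigma')$.

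The curves $\gamma$ and $\gamma'$ are distinct and non-peripheral in $\Omega$. They are therefore not isotopic in $\Sigma'$, and $\psi\ne1$ in $\Map(\Sigma')$ \cite[Chapter~3]{fm}. Extend $P$ and $P'$ by the same curves to pants decompositions of $\Sigma'$, which we denote by the same letters. We still have $d(P,P')\le D$. Since $\delta_\gamma$ fixes $P$ and $\delta_{\gamma'}$ fixes $P'$, we obtain
\[ d(P,\psi P)=d(P,\delta_{\gamma'}P)\le d(P,P')+d(\delta_{\gamma'}P',\delta_{\gamma'}P)\le2D . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvolume}]
Let $g_0$ and $D$ be given by Lemma~\ref{lemmareduce} for the bound $pC$. Choose $n_0\ge6$ such that Lemma~\ref{lemmapants}, with the bound $2D$, holds for $n\ge n_0$ in each of the finitely many genera $2,\dots,g_0$. Then, for $n\ge n_0$ and every $\Sigma$, the group $\Gamma_n(\Sigma)$ contains no non-trivial element of volume at most $pC$. This proves (i).

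For (ii), suppose first that $\varphi$ has finite order. Its non-trivial powers have volume zero, so none of them lies in $\Gamma_n(\Sigma)$. If $\varphi$ has infinite order, then $\varphi^{p\,e(\varphi)}$ is non-trivial and has volume at most $pC$. It does not lie in $\Gamma_n(\Sigma)$, and \eqref{eqtorsion} shows that $\varphi$ acts with infinite order.
\end{proof}

\section{Applications, special cases and examples}

\subsection{The Torelli group and surfaces of fixed genus}
The factor $e(\varphi)$ in Theorem~\ref{thmvolume}~(ii) is $1$ on the Torelli group, and it is at most $|\Sp_{2g}(\Fp)|$ in genus $g$. This gives:

\begin{corollary}
Let $C\ge0$.
\begin{pnum}
\item There is a modular category for which, in every genus $g\ge2$, every non-trivial element of the Torelli group of volume at most $C$ acts with infinite order.
\item For each $g\ge2$, there is a modular category for which every mapping class of genus $g$ and volume at most $C$ acts with its true order.
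\end{pnum}
\end{corollary}

\subsection{Abelian subgroups}
M\"uller and Woike \cite[Section~6.2]{mw} show that a certain group $\Z^g$ of multitwists acts faithfully whenever the ribbon twist has infinite order. They leave open the case of the group $\Z^{3g-3}$ of a pants decomposition. For the categories $\cA_n$, we obtain:

\begin{corollary}
There is an $n$ such that, in every genus $g\ge2$ and for every pants decomposition, the group $\Z^{3g-3}$ of its multitwists embeds into $\PGL(\fF_{\cA_n}(\Sigma))$. Any given abelian subgroup of $\Map(\Sigma)$ embeds into $\PGL(\fF_{\cA_n}(\Sigma))$ for all large $n$.
\end{corollary}

\begin{proof}
Multitwists have volume zero, so the first statement follows from Theorem~\ref{thmvolume} with $C=0$. Abelian subgroups of $\Map(\Sigma)$ are finitely generated \cite{blm}, so the second follows from Theorem~\ref{thmbounded}.
\end{proof}

\subsection{Comparison with the semisimple case}

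\begin{example}
Let $\beta$ and $\gamma$ be simple closed curves that fill $\Sigma$. By Thurston's construction \cite[Chapter~14]{fm}, the classes $\delta_\beta^j\delta_\gamma^{-k}$ with $j,k\ge1$ are pseudo-Anosov. Every modular fusion category annihilates infinitely many of them, by Vafa's Theorem. The Andersen--Masbaum--Ueno conjecture can therefore not hold uniformly on this family. In contrast, by Theorem~\ref{thmbounded} a single category $\cA_n$ separates all of these classes and lets each of them act with infinite order.
\end{example}

\begin{remark}
The use of Noetherianity gives no explicit bound for $n$ in Theorems~\ref{thmbounded} and~\ref{thmvolume}. Our arguments also do not decide whether a pseudo-Anosov class has, for large $N$, an eigenvalue under $\sigma_N$ that is not a root of unity, nor whether $\Gamma_n(\Sigma)$ is trivial for some $n$.
\end{remark}

\small
\begin{thebibliography}{DGGPR23}

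\bibitem[AS96]{as} A.~Yu.~Alekseev, V.~Schomerus. Representation theory of Chern--Simons observables. \emph{Duke Math. J.} 85 (1996).

\bibitem[And06]{andersen} J.~E.~Andersen. Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups. \emph{Ann. of Math.} 163 (2006).

\bibitem[AMU06]{amu} J.~E.~Andersen, G.~Masbaum, K.~Ueno. Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$. \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

\bibitem[BLM83]{blm} J.~S.~Birman, A.~Lubotzky, J.~McCarthy. Abelian and solvable subgroups of the mapping class groups. \emph{Duke Math. J.} 50 (1983).

\bibitem[BCGP16]{bcgp} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand. Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants. \emph{Adv. Math.} 301 (2016).

\bibitem[BGR84]{bgr} S.~Bosch, U.~G\"untzer, R.~Remmert. \emph{Non-Archimedean Analysis}. Springer, 1984.

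\bibitem[Bro03a]{brock1} J.~F.~Brock. The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores. \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem[Bro03b]{brock2} J.~F.~Brock. Weil--Petersson translation distance and volumes of mapping tori. \emph{Comm. Anal. Geom.} 11 (2003).

\bibitem[BG02]{bg} K.~A.~Brown, K.~R.~Goodearl. \emph{Lectures on Algebraic Quantum Groups}. Birkh\"auser, 2002.

\bibitem[DGGPR23]{dggpr} M.~De~Renzi, A.~M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel. Mapping class group representations from non-semisimple TQFTs. \emph{Commun. Contemp. Math.} 25 (2023).

\bibitem[Det26]{detcherry} R.~Detcherry. The Andersen--Masbaum--Ueno conjecture for the derived subgroup of the Johnson kernel. arXiv:2603.29397.

\bibitem[Eti02]{etingof} P.~Etingof. On Vafa's theorem for tensor categories. \emph{Math. Res. Lett.} 9 (2002).

\bibitem[Fai20]{faitg} M.~Faitg. Projective representations of mapping class groups in combinatorial quantization. \emph{Comm. Math. Phys.} 377 (2020). arXiv:1812.00446.

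\bibitem[FM12]{fm} B.~Farb, D.~Margalit. \emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.

\bibitem[FWW02]{fww} M.~H.~Freedman, K.~Walker, Z.~Wang. Quantum $SU(2)$ faithfully detects mapping class groups modulo center. \emph{Geom. Topol.} 6 (2002).

\bibitem[GM07]{gm} P.~M.~Gilmer, G.~Masbaum. Integral lattices in TQFT. \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007).

\bibitem[Iva92]{ivanov} N.~V.~Ivanov. \emph{Subgroups of Teichm\"uller Modular Groups}. Translations of Mathematical Monographs 115, Amer. Math. Soc., 1992.

\bibitem[KM18]{km} S.~Kojima, G.~McShane. Normalized entropy versus volume for pseudo-Anosovs. \emph{Geom. Topol.} 22 (2018).

\bibitem[Lyu95]{lyu} V.~V.~Lyubashenko. Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity. \emph{Comm. Math. Phys.} 172 (1995).

\bibitem[Mas86]{masur} H.~Masur. Measured foliations and handlebodies. \emph{Ergodic Theory Dynam. Systems} 6 (1986).

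\bibitem[MW23]{mw} L.~M\"uller, L.~Woike. The Dehn twist action for quantum representations of mapping class groups. arXiv:2311.16020.

\bibitem[Thu79]{thurston} W.~P.~Thurston. \emph{The Geometry and Topology of Three-Manifolds}. Princeton lecture notes, 1979.

\bibitem[Vaf88]{vafa} C.~Vafa. Toward classification of conformal theories. \emph{Phys. Lett. B} 206 (1988).

\end{thebibliography}

\end{document}
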